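\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\begin{document}
\begin{frontmatter}
\title{Complete pairs in tournaments whose chromatic number grows with their order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Scott, and Seymour conjectured that a tournament of large
chromatic number contains two sets of large chromatic number with all
arcs between them in one direction. They also asked whether two prescribed
high-chromatic parts must contain a pair of cyclic triangles with this
property. Both statements were recently disproved. We show that both
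become true when the chromatic number is large in terms of the number $n$
of vertices. For the first, chromatic number $n^{O(1/\log\log n)}$
suffices, and the same holds for the corresponding problem of El-Zahar and
Erd\H{o}s on graphs. Moreover, chromatic number $n^\varepsilon$ forces a
pair in which both sets have chromatic number at least
$(\log n)^{\varepsilon-o(1)}$. For the second, we determine the threshold
to be $(\log n)^{1+o(1)}$. If one part has chromatic number at least $q$,
where $(\log n)^2\le q\le n^{1/240}$, then the threshold for the other part
is $\Theta(\log n/\log q)$. The proofs use a container lemma for
transitive sets and the Borsuk--Ulam theorem.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

We consider only finite tournaments and finite simple graphs. Logarithms
are natural unless a base is shown. The chromatic number and clique number
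of a graph $G$ are denoted by $\chi(G)$ and $\omega(G)$. A set of vertices
of a tournament $T$ is \emph{transitive} if it contains no \emph{cyclic
triangle}, that is, no directed cycle of length three. For
$X\subseteq V(T)$, let $\alpha(X)$ be the largest size of a transitive
subset of $X$, and let $\chi(X)$ be the least number of transitive sets
that cover $X$. The \emph{chromatic number} of $T$ is
$\chi(T)=\chi(V(T))$. For disjoint sets $A$ and $B$, the notation
$A\Rightarrow B$ means that all arcs between them go from $A$ to $B$. We
say that $A$ and $B$ form a \emph{complete pair} if $A\Rightarrow B$ or
$B\Rightarrow A$. Two disjoint sets of vertices of a graph are
\emph{anticomplete} if no edge joins them.

El-Zahar and Erd\H{o}s~\cite{EZE} asked whether a graph of bounded clique
number and sufficiently large chromatic number must contain two
anticomplete sets of chromatic number at least $c$. They proved this for
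$c=3$. Nguyen, Scott, and Seymour~\cite{NSSElZahar} showed that one can
find a set of large minimum degree anticomplete to a set of large
chromatic number, and proposed the following analogue for tournaments.

\begin{conjecture}[Nguyen--Scott--Seymour {\cite[Conjecture 1.2]{NSS}}]
\label{conj:pair}
For every $c$ there is $d$ such that every tournament $T$ with
$\chi(T)\ge d$ contains a complete pair $A,B$ with
$\chi(A),\chi(B)\ge c$.
\end{conjecture}

Klingelhoefer and Newman~\cite{KN} proved that the two problems are
equivalent. The survey~\cite{NSS} verifies the conjecture for tournaments
of large domination number, and in general when one of the two sets is
only required to be a cyclic triangle. It also poses a version in which
the two sets must lie in prescribed parts.

\begin{conjecture}[Nguyen--Scott--Seymour {\cite[Conjecture 2.8]{NSS}}]
\label{conj:parts}
There is $d$ such that, whenever $X$ and $Y$ are disjoint sets of vertices
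of a tournament with $\chi(X),\chi(Y)\ge d$, some cyclic triangle in $X$
and some cyclic triangle in $Y$ form a complete pair.
\end{conjecture}

Both conjectures are false. Following related counterexamples of Gir\~ao
et al.~\cite{GHILMSS}, Chen, van der Holst, and Wang~\cite{CHW} disproved
Conjecture~\ref{conj:parts} by means of a Kneser-type graph of binary
functions. Liu and Meng~\cite{LM} then answered the question of El-Zahar
and Erd\H{o}s in the negative for $c=7$, which disproves
Conjecture~\ref{conj:pair}. In both constructions the number of vertices
is at least doubly exponential in $d$. They therefore leave open how large
the chromatic number of a counterexample on $n$ vertices can be.

We prove that every counterexample to Conjecture~\ref{conj:pair} with $c$
fixed has chromatic number at most $n^{O(1/\log\log n)}$; see
Theorem~\ref{thm:main}. The theorem also allows $c$ to grow with $n$, and
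shows that one side of the pair can keep all but a factor $n^{o(1)}$ of
the chromatic number. Corollary~\ref{cor:graphs} transfers the bound to
graphs. For Conjecture~\ref{conj:parts} we obtain nearly matching bounds:
the least value of $d$ that works for all tournaments on at most $n$
vertices is $\Omega(\log n/\log\log n)$ and $O(\log n)$; see
Theorem~\ref{thm:parts}. When the chromatic number of one part is at least
$(\log n)^2$ and at most a small power of $n$, the bounds match up to a
constant factor.

We do not determine the threshold for Conjecture~\ref{conj:pair}. The
graphs of Liu and Meng have chromatic number $O(\sqrt{\log\log n})$, so a
wide gap remains. Nor do we decide any fixed value of $c$ when $n$ is
unrestricted.

Section~\ref{sec:main} proves the bound for Conjecture~\ref{conj:pair}
from a sampling lemma. Section~\ref{sec:parts} treats prescribed parts,
assuming a lemma on binary functions. Section~\ref{sec:proofs} collects
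the classical results that we need and proves the two lemmas, the first
using containers and the second using the Borsuk--Ulam theorem.

\section{Forcing a complete pair}
\label{sec:main}

We begin with the main result. For an integer $k\ge2$, put
$$
 K(k)=10^5\,k\,\bigl(\log_2(2k)\bigr)^2 .
$$

\begin{theorem}
\label{thm:main}
For every $\eta>0$ there is $n_0$ such that the following holds for all
integers $n\ge n_0$, $k\ge2$, and $\ell\ge1$. If a tournament $T$ has at
most $n$ vertices and
$$
 \chi(T)>\ell\cdot n^{(1+\eta)\log K(k)/\log\log n},
$$
then $T$ contains a complete pair $A,B$ with $\chi(A)\ge k$ and
$\chi(B)\ge\ell$.
\end{theorem}

Given a linear ordering of a set $S\subseteq V(T)$, its \emph{backedge
graph} joins two vertices when the arc between them goes from the later
one to the earlier one. Independent sets of this graph are transitive.
Every ordered graph is the backedge graph of a unique tournament, called
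its \emph{backedge tournament}. The \emph{degreewidth} of $S$, introduced
by Davot et al.~\cite{DIRT}, is the least maximum degree of a backedge
graph over all orderings of $S$. For nonempty $S$ of degreewidth $w$, let
$$
 \sigma(S)=\frac{w+1}{|S|}.
$$

The next lemma is the core of the argument. Either a random sample of $S$
gives a complete pair, or a large subset of $S$ has a small value of
$\sigma$.

\begin{lemma}
\label{lem:sampling}
Let $k\ge2$ and $K=K(k)$. Let $S$ be a set of $N$ vertices of a
tournament, and let $s$ be an integer with $K\le s\le N$. Then at least
one of the following holds.
\begin{enumerate}
\item[(i)] There is a complete pair $A,B\subseteq S$ with $\chi(A)\ge k$
and $|B|\ge e^{-2s\sigma(S)}N/8$.
\item[(ii)] There is $S'\subseteq S$ with $|S'|\ge N/K$ and
$\sigma(S')\le K/s$.
\end{enumerate}
\end{lemma}

Its proof is postponed to Section~\ref{subsec:containers}. We also need
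two simple bounds on $\sigma$.

\begin{lemma}
\label{lem:sigma}
Every nonempty set $S$ of vertices of a tournament satisfies
$\sigma(S)\ge1/\alpha(S)$. If $|S|\ge3$, then $\sigma(S)\le2/3$.
\end{lemma}

\begin{proof}
A graph on $S$ of maximum degree $w$ has an independent set of size at
least $|S|/(w+1)$, which gives the first bound. For the second, choose an
ordering with as few backward arcs as possible. Moving a vertex $v$ to the
front cannot reduce their number, so $v$ is joined by backward arcs to at
most half of its predecessors. The same holds for its successors. Hence
the degreewidth is at most $(|S|-1)/2$, and
$\sigma(S)\le(|S|+1)/(2|S|)\le2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T$ has no complete pair $A,B$ with $\chi(A)\ge k$ and
$\chi(B)\ge\ell$. Put $K=K(k)$ and $\Lambda=\log n/(\log\log n)^2$. We
show that
\begin{equation}
 \chi(T)\le 8\ell\,e^{2\Lambda+2}(1+\log n)\,n^{\log K/\log\Lambda}.
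 \label{eq:main}
\end{equation}
This suffices. Indeed, $\log K\ge1$, and for large $n$ we have
$$
 \log\Lambda\ge\frac{\log\log n}{1+\eta/2}
 \qquad\text{and}\qquad
 8e^{2\Lambda+2}(1+\log n)\le n^{\eta/(2\log\log n)}.
$$
If $K\ge\Lambda$, then \eqref{eq:main} follows from $\chi(T)\le n$. So
assume that $K<\Lambda$.

Choose a nonempty set $W\subseteq V(T)$ maximizing $\rho=|W|/\alpha(W)$,
and write $\alpha=\alpha(W)$. Deleting a largest transitive subset from
any set removes at least a $1/\rho$ fraction of its vertices. Repeating
this gives
\begin{equation}
 \chi(T)\le\rho\log n+1\le\rho(1+\log n).
 \label{eq:greedy}
\end{equation}

Put $E=8\ell e^{2\Lambda+2}$. Let $S\subseteq W$ satisfy $|S|\ge E\alpha$,
and let $s=\lceil\Lambda/\sigma(S)\rceil$. Since
$1/\alpha\le\sigma(S)\le1$, we have
$$
 K\le s\le\Lambda\alpha+1\le|S|
 \qquad\text{and}\qquad s\,\sigma(S)\le\Lambda+1 .
$$
Apply Lemma~\ref{lem:sampling}. In outcome (i) we would have
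$|B|\ge\ell\alpha$, and hence $\chi(B)\ge\ell$, contrary to our
assumption. Thus there is $S'\subseteq S$ with
$$
 |S'|\ge|S|/K\qquad\text{and}\qquad
 \sigma(S')\le\frac K\Lambda\,\sigma(S).
$$

Start with $S_0=W$ and repeat this step while the current set has at least
$E\alpha$ vertices. The process stops, because $K<\Lambda$ and $\sigma$
never falls below $1/\alpha$. Let $S_t$ be the last set. Then
$|W|/K^t\le|S_t|<E\alpha$ and
$1/\alpha\le\sigma(S_t)\le(K/\Lambda)^t$. As $\rho=|W|/\alpha$ and
$|W|\le n$, these inequalities give
$$
 \rho\le EK^t\qquad\text{and}\qquad\rho\le n(K/\Lambda)^t.
$$
Let $\lambda=\log K/\log\Lambda$, so that $0<\lambda<1$ and
$\Lambda^\lambda=K$. Then
$$
 \rho\le(EK^t)^{1-\lambda}\bigl(n(K/\Lambda)^t\bigr)^\lambda
 =E^{1-\lambda}n^\lambda\le En^\lambda .
$$
Together with \eqref{eq:greedy}, this proves \eqref{eq:main}.
\end{proof}

Taking $k=\ell=c$ shows that the conclusion of Conjecture~\ref{conj:pair}
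holds whenever $\chi(T)\ge n^{C/\log\log n}$, where $C=O(\log c)$ and $n$
is large. Taking $k=\ell=\lceil(\log n)^{\varepsilon'}\rceil$ with
$0<\varepsilon'<\varepsilon$ shows that $\chi(T)\ge n^\varepsilon$ forces
a complete pair with
$$
 \chi(A),\chi(B)\ge(\log n)^{\varepsilon-o(1)}.
$$
By the union bound, a random tournament almost surely has no transitive
set of size at least $3\log_2n$, and no complete pair with both sides of
that size. Its chromatic number is therefore $n^{1-o(1)}$. So no bound
larger than $O(\log n)$ is possible for any $\varepsilon<1$, and our
exponent is asymptotically best possible as $\varepsilon\to1$.

We pass to graphs by the reduction of~\cite[Section 4]{NSS}. It uses the
comparison between a tournament and its backedge graph recalled in
Proposition~\ref{prop:backedge}.

\begin{corollary}
\label{cor:graphs}
For all integers $t\ge2$ and $c\ge1$ there is $C$ such that the following
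holds for large $n$. Every graph $G$ on at most $n$ vertices with
$\omega(G)<t$ and $\chi(G)\ge n^{C/\log\log n}$ has two anticomplete sets,
each inducing a graph of chromatic number at least $c$.
\end{corollary}

\begin{proof}
Put $Q=n^{2\log K(2c)/\log\log n}$. Let $m_t$ be the largest chromatic
number of a graph on at most $n$ vertices that has clique number less than
$t$ and has no such pair of sets. Then $m_2\le1$. For $t\ge3$, put
$\ell=m_{t-1}+c$. We show that $m_t\le2t\ell Q$, which gives
$m_t=O(Q^t)$ and proves the corollary.

Suppose that a graph $G$ attaining $m_t$ has $\chi(G)>2t\ell Q$. Order its
vertices, and let $T$ be its backedge tournament. Then $\chi(T)>2\ell Q$
by Proposition~\ref{prop:backedge}. Theorem~\ref{thm:main}, with $\eta=1$,
gives a complete pair $A,B$ with $\chi(A)\ge2c$ and $\chi(B)\ge2\ell$.

Let $P$ be the shortest initial segment of the ordering for which
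$\chi(A\cap P)\ge c$ or $\chi(B\cap P)\ge\ell$. By minimality,
$\chi(A\cap P)\le c$ and $\chi(B\cap P)\le\ell$. Hence one of the pairs
$(A\cap P,B\setminus P)$ and $(A\setminus P,B\cap P)$, say $(A',B')$,
satisfies $\chi(A')\ge c$ and $\chi(B')\ge\ell$. The same lower bounds
hold for $\chi(G[A'])$ and $\chi(G[B'])$. The arcs between $A'$ and $B'$
are all forward or all backward. If they are forward, then $A'$ and $B'$
are anticomplete in $G$. If they are backward, then
$\omega(G[B'])<t-1$ while $\chi(G[B'])>m_{t-1}$, so $G[B']$ contains the
required pair. Both cases contradict the choice of $G$.
\end{proof}

\section{Prescribed parts}
\label{sec:parts}

Call a partition $(X,Y)$ of the vertex set of a tournament \emph{bad} if
no cyclic triangle in $X$ forms a complete pair with a cyclic triangle in
$Y$. The following theorem bounds the size of a bad partition from both
sides.

\begin{theorem}
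\label{thm:parts}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $(X,Y)$ be a bad partition of a tournament on at most $n$
vertices, where $n\ge2$. If $\chi(Y)\ge q\ge100\log n$, then
$$
 \chi(X)\le\frac{C\log n}{\log(q/\log n)}.
$$
\item[(b)] For all integers $q\ge p\ge2$, some tournament on at most
$q^{120p}$ vertices has a bad partition $(X,Y)$ with $\chi(X)\ge p$ and
$\chi(Y)\ge q$.
\end{enumerate}
\end{theorem}

For part (b) we follow Chen, van der Holst, and Wang~\cite{CHW} in
describing the arcs between the parts by binary functions on a graph $G$
of large girth. Their part $X$ consists of all $2^{|V(G)|}$ such
functions. The next lemma shows that far fewer functions are needed.

\begin{lemma}
\label{lem:functions}
Let $m\ge3$ and $\Delta\ge2$ be integers. Let $G$ be a graph with at most
$\Delta^{2m}$ vertices, maximum degree at most $\Delta$, and girth greater
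than $2m$. Then there are a triangle-free graph $H$ and functions
$f_x:V(G)\to\{-1,1\}$, one for each $x\in V(H)$, such that
$$
 \chi(H)\ge m+1,\qquad|V(H)|\le(30m^2\Delta^4)^m,
$$
and for every edge $xx'$ of $H$ and every $b\in\{-1,1\}$, the set
$$
 \{v\in V(G):f_x(v)=f_{x'}(v)=b\}
$$
is independent in $G$.
\end{lemma}

We prove this in Section~\ref{subsec:BU}. For part (a) we use a form of
the ball-growing argument of Kierstead, Szemer\'edi, and
Trotter~\cite{KST}.

\begin{lemma}
\label{lem:balls}
Let $n\ge2$, and let $r>\log n$ be an integer. If a graph $H$ on at most
$n$ vertices has no odd cycle of length less than $2r$, then
$$
 \chi(H)\le2\left(1+\frac{\log n}{\log(r/\log n)}\right).
$$
\end{lemma}

\begin{proof}
Let $B_j$ be the ball of radius $j$ about some vertex. For $j<r$, the
vertices at distance exactly $j$ are independent, so $B_j$ induces a
bipartite graph. Since $|B_r|\le n$, some $j<r$ satisfies
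$|B_{j+1}|\le n^{1/r}|B_j|$. Then
$$
 |B_{j+1}\setminus B_j|\le(1-n^{-1/r})|B_{j+1}|
 \le\frac{\log n}r\,|B_{j+1}|.
$$
Keep $B_j$, delete $B_{j+1}$ from the graph, and repeat until no vertex
remains. The kept sets are pairwise anticomplete, so their union induces a
bipartite graph. This union misses at most a fraction $(\log n)/r$ of the
vertices. Applying the same argument to the missed vertices shows that
$\chi(H)\le2i$ whenever $n((\log n)/r)^i<1$.
\end{proof}

An arc $u\to v$ of a tournament is \emph{heavy} if there is a cyclic
triangle $D$ with $\{v\}\Rightarrow D\Rightarrow\{u\}$. The ends of a
heavy arc get different colors in every $2$-coloring; Klingelhoefer and
Newman~\cite{KNfew} use this fact to color $2$-colorable tournaments. We
need that a tournament without heavy arcs has chromatic number at most an
absolute constant $c_0$ (Theorem~\ref{thm:heavy}), and a quantitative form
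of the theorem of Erd\H{o}s on girth and chromatic number
(Theorem~\ref{thm:erdos}).

\begin{proof}[Proof of Theorem~\ref{thm:parts}]
We first prove (a). Let $H$ be the graph on $X$ whose edges are the heavy
arcs of the subtournament on $X$. An independent set of $H$ induces a
tournament without heavy arcs, so $\chi(X)\le c_0\chi(H)$.

Say that $y\in Y$ \emph{splits} a subset of $X$ if it has both an
in-neighbour and an out-neighbour in that subset. Since the partition is
bad, the common out-neighbours in $Y$ of a cyclic triangle in $X$ form a
transitive set, and so do its common in-neighbours. Thus the vertices of
$Y$ that fail to split the triangle are covered by two transitive sets.

Let $u\to v$ be a heavy arc in $X$, witnessed by a cyclic triangle $D$.
Suppose that $y$ splits $D$ but not $\{u,v\}$. Then some $w\in D$ is on
the same side of $y$ as $u$ and $v$, so $y$ does not split the cyclic
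triangle $\{u,v,w\}$. Every vertex that fails to split $\{u,v\}$ therefore
fails to split one of four fixed cyclic triangles. All such vertices are
covered by eight transitive sets.

No vertex of $Y$ splits every edge of an odd cycle. If $H$ has an odd
cycle of length $g$, it follows that $q\le\chi(Y)\le8g$. Hence
Lemma~\ref{lem:balls} applies with $r=\lfloor q/16\rfloor\ge q/32$. Since
$100\log n\le q\le n$, we obtain
$$
 \chi(H)\le\frac{4\log n}{\log\bigl(q/(32\log n)\bigr)}
 \le\frac{20\log n}{\log(q/\log n)}.
$$
This proves (a) with $C=20c_0$.

For (b), put $m=2p-1$ and $\Delta=2^{10}q^2$. By Theorem~\ref{thm:erdos},
there is a graph $G$ with $\chi(G)\ge2q$ that satisfies the hypotheses of
Lemma~\ref{lem:functions}. Let $H$ and $f_x$ be given by that lemma. Order
$H$ and $G$ arbitrarily, and place their backedge tournaments on the
disjoint sets $X=V(H)$ and $Y=V(G)$. For $x\in X$ and $v\in Y$, direct the
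arc from $x$ to $v$ exactly when $f_x(v)=1$.

Both graphs are triangle-free, so Proposition~\ref{prop:backedge} gives
$\chi(X)\ge p$ and $\chi(Y)\ge q$. A cyclic triangle in $X$ contains both
ends of an edge $xx'$ of $H$. Its common out-neighbours $v\in Y$ satisfy
$f_x(v)=f_{x'}(v)=1$, so they form an independent set of $G$ and contain
no cyclic triangle. The same applies to its common in-neighbours. Hence
$(X,Y)$ is bad. Finally, $30m^2\Delta^4\le2^{47}q^{10}\le q^{57}$ and
$\Delta^2\le q^{24}$, so $|X|+|Y|\le2q^{57m}\le q^{120p}$.
\end{proof}

By (a), Conjecture~\ref{conj:parts} holds with $d=O(\log n)$ in all
tournaments on at most $n$ vertices. By (b) with $p=q$, it fails for some
$d=\Omega(\log n/\log\log n)$. If $(\log n)^2\le q\le n^{1/240}$, then (b)
applies with $p=\lfloor\log n/(120\log q)\rfloor$. In this range, the
largest value of $\chi(X)$ in a bad partition with $\chi(Y)\ge q$ is
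therefore $\Theta(\log n/\log q)$.

The threshold changes when the triangles are replaced by sets of chromatic
number four. In particular, Theorem~\ref{thm:main} has no analogue for
prescribed parts.

\begin{proposition}
\label{prop:four}
For large $n$, some tournament on at most $n$ vertices has a partition
$(X,Y)$ with $\chi(X),\chi(Y)\ge n^{1/4}$ such that every complete pair
$A\subseteq X$, $B\subseteq Y$ satisfies $\min\{\chi(A),\chi(B)\}\le3$.
\end{proposition}

\begin{proof}
Let $N=\lfloor n/2\rfloor$, and take a random graph on $N$ vertices with
edge probability $N^{-0.7}$. Almost surely it has fewer than $N/2$
triangles and no independent set of size at least $3N^{0.7}\log N$. The
expected number of sets of $j\le3\log_2N$ vertices that span at least
$3j/2$ edges is at most
$$
 \sum_jN^j(j^2N^{-0.7})^{3j/2}=\sum_j(j^3N^{-0.05})^j=o(1).
$$
So almost surely every subgraph on at most $3\log_2N$ vertices is
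$2$-degenerate, and hence $3$-colorable. Deleting a vertex from each
triangle leaves a triangle-free graph $G$ with $\chi(G)\ge2n^{1/4}$.

Let $X$ and $Y$ each induce a backedge tournament of $G$, so that
$\chi(X),\chi(Y)\ge n^{1/4}$. Direct the arcs between them independently
at random, and put $u=\lceil3\log_2N\rceil$. The probability that a
$u$-subset of $X$ and a $u$-subset of $Y$ form a complete pair is at most
$2N^{2u}2^{-u^2}=o(1)$. If there is no such pair, then one side of every
complete pair $A\subseteq X$, $B\subseteq Y$ has at most $3\log_2N$
vertices, and so has chromatic number at most three.
\end{proof}

\section{Auxiliary results and proofs of Lemmas~\ref{lem:sampling}
and~\ref{lem:functions}}
\label{sec:proofs}

We record three known results that were used above, and then prove the two
postponed lemmas. The two proofs do not depend on each other.

\begin{proposition}[{\cite[Theorem 4.1]{NSS}}]
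\label{prop:backedge}
If $T$ is the backedge tournament of an ordered graph $G$, then
$\chi(T)\le\chi(G)\le\omega(G)\chi(T)$.
\end{proposition}

The next statement is a special case of the characterization of heroes by
Berger et al.~\cite{BCCFLSST}. It is also the case $k=2$
of~\cite[Theorem 3.2]{NSS}, which was proved independently in~\cite{KN}.

\begin{theorem}
\label{thm:heavy}
There is a constant $c_0$ such that every tournament $T$ with
$\chi(T)>c_0$ has an arc $u\to v$ and a cyclic triangle $D$ with
$\{v\}\Rightarrow D\Rightarrow\{u\}$.
\end{theorem}

The third is the theorem of Erd\H{o}s~\cite{Erdos}. Since we need bounds
on the order and the degree, we repeat the usual argument.

\begin{theorem}[Erd\H{o}s]
\label{thm:erdos}
Let $q\ge2$ and $g\ge3$ be integers, and put $\Delta=2^{10}q^2$. There is
a graph with at most $\Delta^g$ vertices, maximum degree at most $\Delta$,
girth greater than $g$, and chromatic number at least $2q$.
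\end{theorem}

\begin{proof}
Put $d=64q^2$ and $N=16d^g\le\Delta^g$, and take a random graph on $N$
vertices with edge probability $d/N$. The expected number of cycles of
length at most $g$ is at most $d^g=N/16$. The expected number of vertices
of degree greater than $16d=\Delta$ is also at most $N/16$. With
probability at least $1/2$, we can therefore destroy all of these by
deleting at most $N/4$ vertices. A set of $N/(4q)$ vertices contains at
least $N^2/(64q^2)$ pairs, so it is independent with probability at most
$e^{-N}$. As $2^Ne^{-N}<1/2$, there is an outcome with no such independent
set in which the deletion is possible. The remaining graph has chromatic
number at least $3q$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sampling} using containers}
\label{subsec:containers}

We adapt the algorithm of Kleitman and Winston~\cite{KW} from independent
sets to transitive sets. The new feature is that the algorithm builds an
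ordering of the container as it runs, by splitting the vertices around
pivots. The use of containers to show that a random sample has large
chromatic number comes from property testing; see Blais and
Seth~\cite{BS}.

\begin{lemma}
\label{lem:containers}
Let $S$ be a set of $N$ vertices of a tournament. Let $J\ge1$ be an
integer, and let $\beta$ satisfy $\beta N\ge2^J$. One can assign to every
transitive set $I\subseteq S$ two sets
$F(I)\subseteq I\subseteq C(I)\subseteq S$ such that
\begin{enumerate}
\item[(a)] $|F(I)|\le2J/\beta$;
\item[(b)] $C(F(I))=C(I)$; and
\item[(c)] $|C(I)|\le2^{-J}N$ or $\sigma(C(I))\le14\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a numbering of $S$ for breaking ties. The algorithm works in rounds.
A round begins with a set $U$ such that $I\subseteq U\subseteq S$ and
$|U|>2^{-J}N$; in the first round $U=S$. Put $\theta=\beta|U|\ge1$.

During the round we maintain disjoint sets $P$ of \emph{pivots} and $R$ of
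\emph{candidates}, starting with $P=\emptyset$ and $R=U$. They satisfy
$P\subseteq I\subseteq P\cup R$, and $P\cup\{u\}$ is transitive for every
$u\in R$. Thus the in-neighbours of a candidate in $P$ form an initial
segment of the transitive ordering of $P$. Call their number the
\emph{rank} of the candidate, and call the set of candidates of a given
rank a \emph{class}.

An arc $u\to v$ between candidates is a \emph{conflict} if $u$ has larger
rank than $v$. In that case some pivot $w$ satisfies $v\to w\to u$, so
$P\cup\{u,v\}$ is not transitive. For every other pair of candidates,
$P\cup\{u,v\}$ is transitive. A candidate is \emph{active} if
\begin{enumerate}
\item[(1)] it is incident with at least $\theta$ conflicts, or
\item[(2)] it has at least $\theta$ in-neighbours and at least $\theta$
out-neighbours in its own class.
\end{enumerate}
While there is an active candidate, take the first one, say $u$. If
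$u\notin I$, delete it from $R$. If $u\in I$, move it to $P$, and delete
from $R$ all candidates that were in conflict with $u$. No vertex of $I$
is deleted, so the stated properties of $P$ and $R$ are maintained.

We bound the number of pivots. A pivot satisfying (1) causes at least
$\theta$ deletions, so there are at most $|U|/\theta$ of these. For the
others, consider
$$
 \Psi=\sum_{Z\text{ a class}}\max\{|Z|-\theta,0\},
$$
which is initially at most $|U|$. When $u$ becomes a pivot, the rest of
its class splits into the in-neighbours and the out-neighbours of $u$.
Every other class can only lose vertices, and no classes merge. Hence
$\Psi$ never increases, and it decreases by at least $\theta$ when $u$
satisfies (2). So the round produces at most $2|U|/\theta=2/\beta$ pivots.

The round ends when no candidate is active. Let $U'=P\cup R$ at that
moment. In any tournament, fewer than $2\theta+1$ vertices have out-degree
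less than $\theta$, as one sees by averaging over the subtournament that
they induce. The same is true for in-degree. Since (2) fails for every
candidate, each class has fewer than $4\theta+2$ vertices.

Order $U'$ by listing $P$ in its transitive order and inserting each
class, in any order, at the position given by its rank. Every backward arc
is a conflict or lies inside a class. Since (1) also fails for every
candidate, the backedge graph has maximum degree less than
$5\theta+1\le6\theta$.

If $|U'|\ge|U|/2$, stop and put $C(I)=U'$. In this case
$$
 \sigma(U')\le\frac{6\theta+1}{|U'|}\le\frac{7\beta|U|}{|U|/2}=14\beta .
$$
If $|U'|\le2^{-J}N$, also stop and put $C(I)=U'$. Otherwise begin a new
round with $U'$. The size is halved between rounds, so there are at most
$J$ rounds. Let $F(I)$ be the set of pivots from all rounds. Then (a) and
(c) hold.

The algorithm consults $I$ only by asking whether a given vertex belongs
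to it, and every vertex receiving a positive answer lies in $F(I)$. It
therefore runs identically on $I$ and on $F(I)$, which proves (b).
\end{proof}

The sample will be drawn from the non-neighbours of a random vertex. This
is an instance of dependent random choice; see~\cite{FS}.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Suppose that (ii) fails. Put
$$
 L=\log_2(2k),\qquad J=\lceil\log_2(48k)\rceil,\qquad
 \beta=\frac K{14s},\qquad\varphi=\frac1{800kL}.
$$
Then $L\ge2$, $J\le4L$, and $\beta N\ge K/14\ge96k\ge2^J$. Apply
Lemma~\ref{lem:containers}. For every transitive $I\subseteq S$ we have
$$
 |F(I)|\le\frac{28Js}K\le\varphi s .
$$
If $|C(I)|>2^{-J}N$, then $|C(I)|\ge N/K$ and
$\sigma(C(I))\le14\beta=K/s$, so (ii) holds. Consequently,
\begin{equation}
 |C(I)|\le\frac N{48k}\quad\text{for every transitive }I\subseteq S.
 \label{eq:small}
\end{equation}

Write $\sigma=\sigma(S)$, so that $\sigma\le2/3$ by Lemma~\ref{lem:sigma}.
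Fix an ordering of $S$ that attains its degreewidth. For $v\in S$, let
$S_v$ be the set of vertices other than $v$ that are nonadjacent to $v$ in
the backedge graph. Then $|S_v|\ge(1-\sigma)N\ge N/3$.

Choose $v\in S$ uniformly at random. Then choose $x_1,\ldots,x_s$
independently and uniformly from $S_v$, and put
$$
 A_0=\{x_1,\ldots,x_s\},\qquad B_0=\{u\in S:A_0\subseteq S_u\}.
$$
The sets $A_0$ and $B_0$ are disjoint, and every arc between them is
forward.

We first show that $B_0$ is likely to be large. The probability of a
particular sequence $(x_1,\ldots,x_s)$ is
$$
 \frac1N\sum_{u\in B_0}|S_u|^{-s}\le\frac{|B_0|}N\,(1-\sigma)^{-s}N^{-s}.
$$
There are $N^s$ sequences, so $|B_0|<(1-\sigma)^sN/4$ has probability at
most $1/4$. Since $1-\sigma\ge e^{-2\sigma}$ for $0\le\sigma\le2/3$, this
gives
\begin{equation}
 \Pr\bigl(|B_0|<e^{-2s\sigma}N/4\bigr)\le\tfrac14 .
 \label{eq:survivors}
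\end{equation}

Next we bound the probability that $\chi(A_0)<2k$, conditional on $v$. If
this event occurs, some transitive set $I\subseteq A_0$ contains $x_i$ for
at least $s/(2k)$ indices $i$. Write $F(I)=\{x_i:i\in Q\}$, where
$|Q|\le\varphi s$. By Lemma~\ref{lem:containers}(b), at least
$$
 \frac s{2k}-\varphi s\ge\frac{3s}{8k}
$$
indices $j\notin Q$ satisfy $x_j\in C(\{x_i:i\in Q\})$.

Fix an index set $Q$ and values $x_i$ for $i\in Q$ that form a transitive
set. By \eqref{eq:small}, each remaining $x_j$ lies in the corresponding
container independently with probability at most $1/(16k)$. The expected
number of such indices is at most $s/(16k)$. By the Chernoff bound, the
probability that there are at least $3s/(8k)$ of them is at most
$$
 (e/6)^{3s/(8k)}\le2^{-3s/(8k)}.
$$
Since $\log_2(e/\varphi)\le8L$, the number of choices for $Q$ is at most
$$
 \sum_{j\le\varphi s}\binom sj\le(e/\varphi)^{\varphi s}\le2^{s/(100k)}.
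$$
As $s\ge K\ge4k$, the union bound gives
$\Pr(\chi(A_0)<2k)\le2^{-s/(4k)}\le1/2$.

In view of \eqref{eq:survivors}, some outcome satisfies both
$\chi(A_0)\ge2k$ and $|B_0|\ge e^{-2s\sigma}N/4$. Let $b$ be a median of
$B_0$ in the ordering, and let $A^-$ and $A^+$ be the parts of $A_0$
before and after $b$. Then
$$
 A^-\Rightarrow\{u\in B_0:u\ge b\}
 \qquad\text{and}\qquad
 \{u\in B_0:u\le b\}\Rightarrow A^+ .
$$
Both displayed subsets of $B_0$ have at least $|B_0|/2$ vertices, and one
of $A^-,A^+$ has chromatic number at least $k$. This gives (i).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:functions} using the Borsuk--Ulam
theorem}
\label{subsec:BU}

The Borsuk--Ulam theorem is needed in the following form;
see~\cite{Matousek}.

\begin{theorem}[Borsuk--Ulam]
\label{thm:BU}
Let $\Sigma$ be the boundary of the cube $[-M,M]^m$, where $M>0$, and let
$r<m$. For every continuous map $h:\Sigma\to\R^r$, some $z\in\Sigma$
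satisfies $h(z)=h(-z)$.
\end{theorem}

As in~\cite{CHW}, each vertex of $G$ is assigned a hyperplane. A cell of a
sphere determines a vector of signs, and its undetermined entries are
filled in by a proper $2$-coloring. The proof in~\cite{CHW} uses the cells
cut out by the hyperplanes themselves. We use a much coarser grid and
choose the hyperplanes at random.

\begin{proof}[Proof of Lemma~\ref{lem:functions}]
Put $M=6m^2\Delta^4$, and let $\Sigma$ be the boundary of $[-M,M]^m$. A
\emph{cell} is a subset of $\Sigma$ of the form
$I_1\times\cdots\times I_m$, where each $I_j$ is $\{i\}$ or $[i,i+1]$ for
an integer $i$. Some factor of every cell is $\{M\}$ or $\{-M\}$. The
number of cells is at most
$$
 (4M+1)^m\le(5M)^m=(30m^2\Delta^4)^m .
$$
Let $H$ be the graph whose vertices are the cells, with $D$ adjacent to
$D'$ when $D\subseteq-D'$ or $-D'\subseteq D$.

In the maximum norm, each cell $D$ has diameter at most one and is at
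distance at least $2M$ from $-D$. Thus $H$ has no loops. If $D,D',D''$
formed a triangle, then consecutive sets in the sequence $D,-D',D'',-D$
would intersect, and $D$ would be within distance two of $-D$. Hence $H$
is triangle-free.

We next bound $\chi(H)$. For $z\in\Sigma$ and $0<t<1/2$, define a cell
$D_t(z)$ as follows. Its $j$th factor is $\{i\}$ if $|z_j-i|<t$ for an
integer $i$, and is $[\lfloor z_j\rfloor,\lceil z_j\rceil]$ otherwise. For
fixed $z$, these cells are nested, and $D_t(-z)=-D_t(z)$. Consequently,
$D_t(z)$ is adjacent to $D_{t'}(-z)$ for all $t$ and $t'$.

Let $c$ be a proper coloring of $H$ with colors $1,\ldots,k$. Writing
$e_1,\ldots,e_k$ for the standard basis of $\R^k$, define
$$
 h(z)=\int_0^{1/2}e_{c(D_t(z))}\,dt .
$$
Fix $z$. For all but finitely many $t$, the cell $D_t(z')$ equals $D_t(z)$
whenever $z'$ is close enough to $z$. By dominated convergence, $h$ is
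continuous. The vectors $h(z)$ and $h(-z)$ are nonzero and have disjoint
supports, so they are different. The coordinates of $h(z)$ sum to $1/2$,
so $h$ takes values in an affine space of dimension $k-1$.
Theorem~\ref{thm:BU} gives $k-1\ge m$, and therefore $\chi(H)\ge m+1$.

It remains to define the functions. For each $v\in V(G)$, choose $a_v$
independently and uniformly from $[-1,1]^m$. For a cell $D$, let
$$
 Z_D=\{v\in V(G):a_v\cdot z=0\text{ for some }z\in D\}.
$$
Fix a point $z\in D$. If $v\in Z_D$, then $|a_v\cdot z|\le m$. Some
coordinate of $z$ equals $\pm M$, and the corresponding term of
$a_v\cdot z$ is uniform on $[-M,M]$. Conditioning on the other terms shows
that $\Pr(v\in Z_D)\le m/M$.

If $G[Z_D]$ contains a cycle, then it contains a path on $2m$ vertices,
since the girth of $G$ exceeds $2m$. The graph $G$ has at most
$|V(G)|\Delta^{2m-1}\le\Delta^{4m}$ such paths. Hence the probability that
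$G[Z_D]$ contains a cycle for some cell $D$ is at most
$$
 (5M)^m\,\Delta^{4m}\left(\frac mM\right)^{2m}=\left(\frac56\right)^m<1 .
$$
Fix the vectors $a_v$ so that every $G[Z_D]$ is a forest.

For $v\notin Z_D$, the sign of $a_v\cdot z$ is constant on $D$; let
$f_D(v)$ be this sign. On $Z_D$, let $f_D$ be a proper coloring of the
forest $G[Z_D]$ with colors $-1$ and $1$.

Let $D$ and $D'$ be adjacent. By symmetry, we may assume that
$-D'\subseteq D$. If $v\notin Z_D$, then $a_v\cdot z$ has sign $-f_D(v)$
throughout $D'$, and so $f_{D'}(v)=-f_D(v)$. It follows that, for each
$b\in\{-1,1\}$,
$$
 \{v:f_D(v)=f_{D'}(v)=b\}\subseteq\{v\in Z_D:f_D(v)=b\}.
$$
The latter set is a color class of a proper coloring of $G[Z_D]$, and
hence is independent in $G$.
\end{proof}

\section*{Acknowledgements}

This paper was written by an AI system. Its proofs have not been formally
verified.

\setlength{\bibsep}{3pt}

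\begin{thebibliography}{99}

\bibitem{BCCFLSST}
E. Berger, K. Choromanski, M. Chudnovsky, J. Fox, M. Loebl,
A. Scott, P. Seymour, S. Thomass\'e,
Tournaments and colouring,
J. Combin. Theory Ser. B 103 (2013) 1--20.

\bibitem{BS}
E. Blais, C. Seth,
Testing graph properties with the container method,
Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

\bibitem{CHW}
G. Chen, H. van der Holst, S. Wang,
High-chromatic tournament parts without a complete pair of cyclic
triangles, arXiv:2610.37920 (2026).

\bibitem{DIRT}
T. Davot, L. Isenmann, S. Roy, J. Thiebaut,
Degreewidth: a new parameter for solving problems on tournaments,
Graph-Theoretic Concepts in Computer Science (WG 2023), Springer, 2023.

\bibitem{EZE}
M. El-Zahar, P. Erd\H{o}s,
On the existence of two non-neighboring subgraphs in a graph,
Combinatorica 5 (1985) 295--300.

\bibitem{Erdos}
P. Erd\H{o}s,
Graph theory and probability,
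Canad. J. Math. 11 (1959) 34--38.

\bibitem{FS}
J. Fox, B. Sudakov,
Dependent random choice,
Random Structures Algorithms 38 (2011) 68--99.

\bibitem{GHILMSS}
A. Gir\~ao, K. Hendrey, F. Illingworth, F. Lehner, L. Michel,
M. Savery, R. Steiner,
Chromatic number is not tournament-local,
J. Combin. Theory Ser. B 168 (2024) 86--95.

\bibitem{KST}
H. A. Kierstead, E. Szemer\'edi, W. T. Trotter,
On coloring graphs with locally small chromatic number,
Combinatorica 4 (1984) 183--185.

\bibitem{KW}
D. J. Kleitman, K. J. Winston,
On the number of graphs without 4-cycles,
Discrete Math. 41 (1982) 167--172.

\bibitem{KN}
F. Klingelhoefer, A. Newman,
Bounding the chromatic number of dense digraphs by arc neighborhoods,
Combinatorica 44 (2024) 881--895.

\bibitem{KNfew}
F. Klingelhoefer, A. Newman,
Coloring tournaments with few colors: algorithms and complexity,
SIAM J. Discrete Math. 38 (2024).

\bibitem{LM}
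C. Liu, B. Meng,
A disproof of the El-Zahar--Erd\H{o}s conjecture,
arXiv:2611.24735 (2026).

\bibitem{Matousek}
J. Matou\v{s}ek,
Using the Borsuk--Ulam Theorem,
Universitext, Springer, Berlin, 2003.

\bibitem{NSSElZahar}
T. Nguyen, A. Scott, P. Seymour,
On a problem of El-Zahar and Erd\H{o}s,
J. Combin. Theory Ser. B 165 (2024) 211--222.

\bibitem{NSS}
T. Nguyen, A. Scott, P. Seymour,
Some results and problems on tournament structure,
J. Combin. Theory Ser. B 173 (2025) 146--183.

\end{thebibliography}
\end{document}
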